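\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}
\newenvironment{claims}{\begin{enumerate}[topsep=2pt,itemsep=0pt,label=\textnormal{\textbf{(\alph*)}}]}{\end{enumerate}}

\newcommand{\END}{\hfill$\vartriangleleft$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MS}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

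\begin{center}
{\LARGE Shapes of great celestial surfaces\\[1mm] via the Hopf fibration}
\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of Lubbes' classification of the surfaces in the
3-sphere that contain a great circle and a second circle through a general point.
Such a surface is a great sphere, a section of a quadratic cone, or the preimage under the
Hopf map of a plane conic together with the point at infinity.
The three shapes in degree eight correspond to the hyperbola, the parabola and the ellipse.
As a by-product, surfaces of the same shape are related by a diffeomorphism of the 3-sphere.
\\[2mm]
{\bf MSC2010:} 51B10, 51M15, 14J26, 14P25
\end{abstract}

\section{Introduction}
\label{sec:intro}

Which surfaces can be woven from a family of geodesics and a family of circles?

In $\R^3$ the answer consists of planes and quadrics, as Nilov and Skopenkov showed~\cite{NS}.
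In the unit sphere $S^3\subset\R^4$ there are also surfaces of degree eight, and
Lubbes~\cite{L25} proved that these come in three shapes.
In this article, we reprove his classification by elementary means and trace the three
shapes back to the three types of conic sections.

The proof in \cite{L25} takes the possible degrees from \cite{L21} and the quartic case
from~\cite{L24}. In degree eight, it starts from Schicho's classification of surfaces with
several families of conics~\cite{Sch}, and determines the complex singular locus by means of
divisor classes and a sectional delta invariant.
Surfaces with two arbitrary families of circles were classified by Skopenkov and
Krasauskas~\cite{SK}. Frischauf, Lubbes and Schr\"ocker~\cite{FLS} recently reproved and
refined that result, and included a short proof for the possible degrees.
Both articles build on \cite{Sch} and work up to M\"obius transformations, which do not
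preserve great circles. The singular loci in this generality are treated in~\cite{Lself}.
Our proof uses none of these results.

We first fix the terminology, which follows \cite{L25}.
A \emph{surface} $Z\subset S^3$ is an irreducible real algebraic set of dimension two.
Its degree is that of its complex projective closure.
A circle in $S^3$ is \emph{great} if its center is the origin, and \emph{small} if not.
We say that $Z$ is \emph{$\lambda$-circled} if a general point of $Z$ lies on exactly
$\lambda\leq\infty$ circles in~$Z$. It is \emph{celestial} if $\lambda\geq2$, and
\emph{great} if one of these circles is great.

We view $S^3$ as the group of unit quaternions. For $A,B\subset S^3$, we write $A\star B$
for the Zariski closure of $AB=\{ab : a\in A,\ b\in B\}$.
A circle in $Z$ is a \emph{double circle} if the stereographic projection from any of its
points lowers the degree of $Z$ by two.

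\begin{definition}
\label{def:shape}
Consider the following conditions on a surface $Z\subset S^3$.
\begin{enumerate}[topsep=2pt,itemsep=0pt,label=C\arabic*.]
\item $Z$ has degree $8$ and is 2-circled.
\item $Z$ is partitioned by great circles.
\item The small circles in $Z$ cover $Z$, apart from the isolated circle in case III below.
\item The singular locus of $Z$ is a great double circle $C$.
\end{enumerate}
A surface satisfying C1--C4 has \emph{Shape I}, \emph{II} or \emph{III} if the
corresponding item holds.
\begin{enumerate}[topsep=2pt,itemsep=0pt,label=\Roman*.]
\item $Z=T\cup T'$ for topological tori with $T\cap T'=C$. Every great circle in $Z$ lies in
$T$ or in $T'$, and every small circle in $Z$ meets $C$ in two points.
\item $Z$ is a topological torus, and every small circle in $Z$ is tangent to $C$ at a
single point.
\item $Z$ is the disjoint union of a topological torus and $C$. \END
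\end{enumerate}
\end{definition}

\begin{remark}
In \cite{L25}, Condition C3 is printed without the exception. The exception is forced, since
in case III the great circle $C$ is a connected component of $Z$ and so meets no small circle
in $Z$. This agrees with \cite[Section~6]{L25}. \END
\end{remark}

A smooth surface is a \emph{ring}, \emph{Perseus} or \emph{Blum cyclide} if it is
4-, 5- or 6-circled, respectively. A \emph{CO cyclide} has a circular cone as a stereographic
projection, and an \emph{EO cyclide} has an elliptic cone as a stereographic projection.

\begin{theorem}[{\cite[Theorem~1]{L25}}]
\label{thm:shape}
Let $Z\subset S^3$ be a great celestial surface.
\begin{claims}
\item The degree of $Z$ is $2$, $4$ or $8$.
\item In degree $4$, the surface $Z$ is a Blum, Perseus, ring, EO or CO cyclide.
It is of the form $A\star B$ for circles $A,B\subset S^3$ precisely when it is a ring cyclide.
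\item In degree $8$, the surface $Z$ has Shape I, II or III, and it equals $A\star B$ or
$B\star A$ for a great circle $A$ and a small circle $B$.
\end{claims}
\end{theorem}

The proof produces the normal forms in Table~\ref{tab:shape}.
They also yield the following statement, which confirms \cite[Conjecture~1]{L25}.

\begin{corollary}
\label{cor:diff}
Two great celestial surfaces of degree eight that have the same shape are related by a
diffeomorphism of $S^3$.
\end{corollary}

\begin{table}[!ht]
\centering
\caption{Great celestial surfaces up to isometry. Here $h\colon S^3\to\CC\cup\{\infty\}$ is
the Hopf map and $\Gamma\subset\CC$ is a real conic.}
\label{tab:shape}
\smallskip
\begin{tabular}{clll}
degree & normal form & condition & name or shape\\\hline
2 & $x_4=0$ & & great sphere\\
4 & $\sum d_nx_n^2=0$ & rank 3 & EO or CO cyclide\\
4 & $\sum d_nx_n^2=0$ & signature $(2,2)$ & Blum, Perseus or ring cyclide\\
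8 & $h^{-1}(\Gamma\cup\{\infty\})$ & hyperbola & Shape I\\
8 & $h^{-1}(\Gamma\cup\{\infty\})$ & parabola & Shape II\\
8 & $h^{-1}(\Gamma\cup\{\infty\})$ & non-circular ellipse & Shape III
\end{tabular}
\end{table}

\begin{remark}
Several ideas below are borrowed, although we prove all that we need of them.
The use of the central projection comes from \cite{L25}.
Lemma~\ref{lem:Y}(b) is classical, and the bound four for the degree of a ruled surface
covered by conics goes back to Brauner~\cite{Bra}.
That an isotropic line gives rise to a quaternionic factor is the principle behind Clifford's
theorem on product surfaces, the Splitting Lemma in \cite{SK}, and \cite[Corollary~1]{FLS}.
Counting circles on a cyclide via the cones in a pencil of quadrics is a classical method
(see~\cite{PSS}), and \cite{L24} points out that it applies to great cyclides.
Hopf preimages of curves were studied by Pinkall~\cite{Pin}.
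The simplification lies in the direct route to the product in Section~\ref{sec:prod} and in
the reduction to a plane conic in Section~\ref{sec:shape}. \END
\end{remark}

\noindent{\bf Overview.}
In Section~\ref{sec:model}, we project $Z$ to a ruled surface in $\PP^3$.
If this surface has degree at least three, then we show in Section~\ref{sec:prod} that $Z$ is
a product of circles. If it has degree two, then $Z$ is one of the cyclides of
Section~\ref{sec:cyc}. In Section~\ref{sec:shape}, we read off the shapes from the equation
of the product and conclude the proofs.

\section{Projective model and central projection}
\label{sec:model}

We write quaternions as $x=z+wj$ with $(z,w)\in\CC^2$, and we set
$U:=\{e^{i\varphi}:\varphi\in\R\}$.
The isometries of $S^3$ are the maps $x\mapsto pxq$ and $x\mapsto p\bar xq$ with
$p,q\in S^3$, and every great circle is of the form $pUq$.
An isometry therefore sends a product of two circles to a product of congruent circles,
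possibly in the opposite order.

We embed $S^3$ by $x\mapsto(1:x)$ into the complex quadric
\[
\MS^3:=\{x_0^2=x_1^2+x_2^2+x_3^2+x_4^2\}\subset\PP^4.
\]
The \emph{central projection} $\tau\colon\MS^3\to\PP^3$ forgets $x_0$.
It is a double cover that is unramified where $x_0\neq0$.
It maps the Zariski closure of a great circle onto a line, and that of a small circle $B$
isomorphically onto a smooth conic. The only other circle over this conic is $-B$.

We use the following textbook formula \cite[Chapter~5]{Mum}.
If the projection from a point $p$ maps an irreducible surface $X$ generically $k:1$ onto a
surface $X'$, then
\begin{equation}
\label{eq:deg}
k\cdot\deg X'=\deg X-\operatorname{mult}_pX,
\end{equation}
where the multiplicity is zero if $p\notin X$.
We also use repeatedly that the union of infinitely many circles in a surface is Zariski
dense in it.

\begin{notation}
From now on, $Z\subset S^3$ is a great celestial surface, $X\subset\MS^3$ is its Zariski
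closure, and $Y:=\tau(X)$. The surface $Y\subset\PP^3$ is the zero set of an irreducible real
form $F(x_1,\ldots,x_4)$. \END
\end{notation}

\begin{lemma}
\label{lem:Y}~
\begin{claims}
\item We have $Z=\{x\in S^3:F(x)=0\}$ and $\deg Z=2\deg F$.
The multiplicity of $X$ at $x\in Z$ is the order of vanishing of $F$ at $x$.
\item If $\deg F\geq3$, then a general point of $Y$ lies on exactly one line in $Y$.
\end{claims}
\end{lemma}

\begin{proof}
(a) The great circles in $Z$ are dense in $X$ and invariant under the antipodal map, which is
the covering involution of $\tau$. Hence $X=\tau^{-1}(Y)$. The claims follow from
\eqref{eq:deg} and from $\tau$ being a local isomorphism at the points of $S^3$.

(b) The lines in $Y$ form an infinite closed subset of the Grassmannian, and each irreducible
curve in this subset sweeps out $Y$. If the assertion fails, then there are two such curves
$G$ and $G'$, possibly equal, such that a general point of $Y$ is the intersection of distinct
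lines $\ell\in G$ and $\ell'\in G'$. For dimension reasons, these pairs are dense in
$G\times G'$ and the map $(\ell,\ell')\mapsto\ell\cap\ell'$ is generically finite.
Thus three general lines of $G$ meet a general line of $G'$ in three distinct points.
Any three lines lie on a quadric. This quadric then contains the general line of $G'$, and
hence $Y$, which contradicts $\deg F\geq3$.
\end{proof}

\section{Products of circles via Pl\"ucker coordinates}
\label{sec:prod}

In this section, we assume that $\deg F\geq3$. We parametrize the small circles by the lines
of $Y$, and show that these parametrizations span a vector space of dimension two.
The product structure is then obtained by comparing coefficients.

A \emph{vector form} is a tuple of real binary forms of the same degree.
We denote its argument by $t\in\PP^1$ and dehomogenize when convenient.
The inner product $\langle\cdot,\cdot\rangle$ is extended bilinearly to complex vectors, and
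$|R|^2:=\langle R,R\rangle$.

\begin{lemma}
\label{lem:par}
There exist a vector form $\Pi$ of degree $e\geq3$ without complex zeros, whose values are
Pl\"ucker vectors of lines in $Y$, and an infinite set $\cR$ of quadratic vector forms that
parametrize pairwise distinct smooth conics in $Y$, such that for all $R\in\cR$:
\begin{claims}
\item the point $R(t)$ lies on the line $\Pi(t)$ for all $t\in\PP^1$;
\item $|R|^2=g_R^2$ for a positive definite quadratic form $g_R$, and $R/g_R$ parametrizes a
small circle in $Z$.
\end{claims}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Y}(b), sending a point to the unique line through it defines a real morphism
$\rho$ from a dense open set $Y^\circ\subset Y$ to the Grassmannian.
Its fibers are open subsets of lines, so its image is dense in an irreducible projective
curve $G$. A general point of $Z$ lies on only one great circle in $Z$, and hence also on a
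small circle. We thus obtain infinitely many conics $K\subset Y$ that meet $Y^\circ$ and are
projections of small circles.

A line through two points of $K$ lies in the plane of $K$, and this plane contains only
finitely many lines of $Y$. Hence $\rho|_K$ is generically injective, and therefore a real
birational map to $G$. In particular, there is a real birational morphism
$\Pi\colon\PP^1\to G$.
For each $K$, the composition $(\rho|_K)^{-1}\circ\Pi$ extends to a real isomorphism
$\PP^1\to K$. We lift it to an isomorphism $(g_R:R)$ onto the closure in $\MS^3$ of a small
circle over $K$. Its components are real quadratic forms without common zero, and
$g_R^2=|R|^2$. So $g_R$ has no real zero and we may take it to be positive.
This gives (a) and (b).

Finally, a general line in $\PP^3$ meets $Y$ in $\deg F$ points, which lie on distinct lines
$\Pi(t)$. Meeting a given line is a linear condition on Pl\"ucker vectors, so
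$e\geq\deg F\geq3$.
\end{proof}

We fix two distinct elements $P,Q\in\cR$.

\begin{lemma}
\label{lem:pencil}
The vectors $P(t)$ and $Q(t)$ are linearly independent for all complex $t\in\PP^1$, and every
$R\in\cR$ is a real linear combination of $P$ and $Q$.
\end{lemma}

\begin{proof}
The vector form $P\wedge Q$ is non-zero, quartic and pointwise proportional to $\Pi$.
Since $\Pi$ has no zeros, $P\wedge Q=\omega\,\Pi$ for a real form $\omega$ of degree
$4-e\leq1$. If $e=4$, then $P\wedge Q$ has no zeros. Moreover, $R\wedge Q$ and $P\wedge R$ are
then constant real multiples of $P\wedge Q$, and the lemma follows by Cramer's rule.

It remains to exclude $e=3$. In this case $\omega$ has a real zero, at which $Q=\kappa P$ for
some $\kappa\in\R$. Hence $Q-\kappa P=\omega L$, where $L$ is a linear vector form with
$P\wedge L=\Pi$. Thus $L(t)$ is non-zero and lies on the line $\Pi(t)$.
After a real change of the parameter, we have $|L|^2=1+t^2$.
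For $R\in\cR$, the cubic vector form $L\wedge R$ is non-zero, so a real multiple $R'$ of $R$
satisfies $L\wedge R'=\Pi$. With $m:=\langle L,R'\rangle$ and $|R'|^2=g^2$, Lagrange's
identity becomes the Pell equation
\[
m^2-(1+t^2)\,g^2=-|\Pi|^2,\qquad \deg m\leq3,\quad\deg g\leq2.
\]
This equation has only finitely many solutions. Indeed, substitute $t=\frac12(y-y^{-1})$ and
put $f(y):=m+\frac12(y+y^{-1})\,g$. The equation now reads $f(y)\,f(-1/y)=-|\Pi|^2$.
So the polynomial $y^3f(y)$ divides the fixed non-zero polynomial $y^6|\Pi|^2$.
This leaves finitely many $f$ up to a scalar, and the equation fixes the scalar up to sign.

Since $2m=f(y)+f(-1/y)$, and since $R'$ is determined by $\langle L,R'\rangle$ and
$L\wedge R'$, there are only finitely many $R'$. This contradicts Lemma~\ref{lem:par}.
\end{proof}

\begin{proposition}
\label{prp:star}
If $\deg F\geq3$, then $Z$ is isometric to $U\star B$ for a small circle $B$.
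\end{proposition}

\begin{proof}
We choose the parameter such that $g_P=1+t^2$.
By Lemma~\ref{lem:pencil}, the polynomial $N(s,t):=|P(t)+sQ(t)|^2$ is a square in $\R[t]$ for
infinitely many $s\in\R$. Write $N=M^2N_0$ in $\R[s,t]$ with $N_0$ squarefree.
If $N_0$ involved $t$, then $N_0(s,\cdot)$ would be non-constant and squarefree for all but
finitely many $s$. Hence $N_0\in\R[s]$.
For each real $t$, the quadratic polynomial $N(\cdot,t)$ has no real root and so is
squarefree. Hence $M\in\R[t]$, and setting $s=0$ shows that $M$ is proportional to $g_P$.
Thus there is a quadratic form $q$ such that
\begin{equation}
\label{eq:norm}
|rP+sQ|^2=q(r,s)\,(1+t^2)^2.
\end{equation}
We expand
\[
rP+sQ=(1-t^2)\,a+2t\,b+(1+t^2)\,c,
\]
where $a,b,c\in\R^4$ depend linearly on $(r,s)\in\R^2$. With $t=\tan(\varphi/2)$, we get
\[
x:=\frac{rP+sQ}{1+t^2}=a\cos\varphi+b\sin\varphi+c.
\]
By \eqref{eq:norm}, the length of $x$ does not depend on $\varphi$.
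Therefore $c$ is orthogonal to $a$ and~$b$.

Next, we evaluate at $t=\ii$, where $\ii$ denotes the scalar $\sqrt{-1}$ in $\R^4\otimes\CC$.
The vectors $\frac12(rP+sQ)(\ii)=a+\ii b$ span a complex subspace $W$, which has dimension two
by Lemma~\ref{lem:pencil} and is totally isotropic by \eqref{eq:norm}.
In particular, $W$ contains no non-zero imaginary vector, so that $\re\colon W\to\R^4$ is
bijective. This bijection turns multiplication by $-\ii$ into a complex structure $J$ on
$\R^4$, and $W=\{y+\ii Jy:y\in\R^4\}$. Since $W$ is isotropic, $J$ is orthogonal.
Moreover, $b=Ja$, and $a(1,0)$, $a(0,1)$ is a complex basis of $(\R^4,J)$.

All orthogonal complex structures are conjugate under isometries, so we may assume that $J$ is
right multiplication by the quaternion $i$.
For $(r,s)\neq0$, the vector $c$ is orthogonal to $a$ and $ai$, and thus $c=a\gamma j$ for
some $\gamma=\gamma(r,s)\in\CC$. The relation $c(1,1)=c(1,0)+c(0,1)$ gives
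\[
a(1,0)\,\bigl(\gamma(1,1)-\gamma(1,0)\bigr)+a(0,1)\,\bigl(\gamma(1,1)-\gamma(0,1)\bigr)=0.
\]
Hence $\gamma(1,0)=\gamma(0,1)$, and by linearity $\gamma$ is constant. We conclude that
\[
x=a(r,s)\,(e^{i\varphi}+\gamma j).
\]
After normalizing to length one, the first factor traces a great circle $A$ and the second
traces a circle $B'$. We have $AB'\subset Z$, since $x$ lies on a line of $Y$.
The infinitely many small circles $R/g_R$ are left translates of $B'$ by elements of $A$.
Hence $B'$ is small and $Z=A\star B'$.
If $A=p_1Up_2$, then $p_1^{-1}Z=U\star(p_2B')$.
\end{proof}

\section{Cyclides}
\label{sec:cyc}

In this section, we assume that $\deg F=2$. After an isometry,
$F=d_1x_1^2+\cdots+d_4x_4^2$. The rank of $F$ is at least three, because $Y$ is irreducible.

\begin{proposition}
\label{prp:cyc}
If $F$ has rank three, then $Z$ is a singular EO or CO cyclide.
If $F$ has rank four, then we may assume that $d_1\geq d_2>0>d_3\geq d_4$, and $Z$ is a Blum,
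Perseus or ring cyclide according as none, one or both of the equalities $d_1=d_2$ and
$d_3=d_4$ hold.
\end{proposition}

\begin{proof}
In rank three, say $d_4=0$. Then $(0,0,0,1)$ is a singular point of $Z$, and the stereographic
projection $(x_1,x_2,x_3)/(1-x_4)$ maps $Z$ to the cone $d_1y_1^2+d_2y_2^2+d_3y_3^2=0$.

In rank four, $Z$ is smooth by Lemma~\ref{lem:Y}(a). The signature of $F$ is $(2,2)$, since
$F$ vanishes on the plane of a great circle.
On the projective plane spanned by a circle in $Z$, we have $F=\kappa\,(|x|^2-x_0^2)$ for a
unique $\kappa\in\R$. So this plane lies on exactly one of the quadrics
\[
\kappa x_0^2+(d_1-\kappa)x_1^2+\cdots+(d_4-\kappa)x_4^2=0.
\]
A smooth quadric in $\PP^4$ contains no plane, and thus $\kappa\in\{0,d_1,\ldots,d_4\}$.
For these cones, the signature determines the number of real planes through a real point
outside the vertex:
\begin{center}
\begin{tabular}{lcc}
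value of $\kappa$ & signature up to sign & planes\\\hline
$\kappa=0$, \ $\kappa=d_2\neq d_1$, \ or \ $\kappa=d_3\neq d_4$ & $(2,2)$ & 2\\
$\kappa=d_1=d_2$ \ or \ $\kappa=d_3=d_4$ & $(2,1)$ & 1\\
$\kappa=d_1\neq d_2$ \ or \ $\kappa=d_4\neq d_3$ & $(3,1)$ & 0
\end{tabular}
\end{center}
Each such plane contains the vertex, which is spanned by coordinate points of $\PP^4$.
A general point $x\in Z$ has no zero coordinate. So $x$ is outside the vertices, and the
tangent hyperplane of $\MS^3$ at $x$ contains no coordinate point.
Hence none of the planes through $x$ is tangent to $S^3$, and each of them cuts out a circle
in $Z$. Adding up, we find $6$, $5$ or $4$ circles through $x$, as claimed.
\end{proof}

\begin{proposition}
\label{prp:ring}
We have $Z=A\star B$ for circles $A,B\subset S^3$ if and only if $Z$ is a ring cyclide.
\end{proposition}

\begin{proof}
If $Z$ is a ring cyclide, then $Z=\{|z|=r_1,\ |w|=r_2\}$ by Proposition~\ref{prp:cyc}.
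This is the product of the circles $U$ and $(r_1+r_2j)\,U$.

Conversely, suppose that $Z=A\star B$. Given an orthogonal complex structure $J$ on $\R^4$, we
write $F=H+\re K$, where $H$ is a Hermitian form and $K$ is a complex quadratic form on
$(\R^4,J)$. If $Z$ contains a circle $\{c+e^{J\varphi}y\}$, then $K(y)=0$, because the second
harmonic of $F(c+e^{J\varphi}y)$ is $\re(e^{2i\varphi}K(y))$.
We choose $J$ as follows, where $n$ is a suitable imaginary unit quaternion.
\begin{itemize}[topsep=2pt,itemsep=0pt]
\item If $A$ is great, write $A=\{e^{n\varphi}a_0\}$ and let $J$ be left multiplication
by $n$. Then $K$ vanishes on $AB$, and thus on $Z$.
\item If $A$ is small, write $B=\{c+ye^{n\varphi}\}$ and let $J$ be right multiplication
by $n$. The circles $aB$ with $a\in A$ show that $K$ vanishes on $Ay$, which is a circle whose
plane misses the origin.
\end{itemize}
A non-zero $K$ vanishes only on one or two complex lines through the origin, so $K=0$ in both
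cases. Thus $F$ is Hermitian and its eigenvalues have even multiplicity.
By Proposition~\ref{prp:cyc}, the surface $Z$ is a ring cyclide.
\end{proof}

\section{Shapes}
\label{sec:shape}

In this section, we determine the equation of $U\star B$ and all circles on this surface.
We then prove Theorem~\ref{thm:shape} and its corollary.

The \emph{Hopf map} $h\colon S^3\to\CC\cup\{\infty\}$ sends $z+wj$ to $\zeta=\xi+i\eta:=z/w$.
Its fibers are the great circles $Ux$, and $h^{-1}(\infty)=U$.
On the great sphere $S:=\{w\in\R\}$, the map $h$ is just the projection from the origin to the
plane $w=1$. This is why conic sections appear.

\begin{lemma}
\label{lem:eq}
Suppose that $\deg F\geq3$ and $Z=U\star B$ for a small circle $B$.
After a unitary change of the coordinates $(z,w)$, the following holds.
\begin{claims}
\item $B=\{z+wj\in S:\alpha\re z+\beta w=1\}$ for some $\alpha>0$ and $\beta\in\R$, and
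$Z\cap S=U\cup B\cup(-B)$.
\item $\deg Z=8$ and $Z=h^{-1}(\Gamma\cup\{\infty\})$, where $\Gamma\subset\CC$ is a
hyperbola if $\alpha>1$, a parabola if $\alpha=1$, and a non-circular ellipse if $\alpha<1$.
\item $\Sing Z=U$, and $U$ is a double circle.
\end{claims}
\end{lemma}

\begin{proof}
Unitary maps commute with left multiplication by $U$ and act transitively on $S^3$, and hence
on great spheres. So we may assume that $B\subset S$.
After rotating $z$, the plane of $B$ is $\alpha\re z+\beta w=1$ with $\alpha\geq0$.
We have $\alpha^2+\beta^2>1$, as this plane meets the open unit ball. The quartic form
\[
\Phi:=|w|^2\bigl(|z|^2+|w|^2\bigr)-\bigl(\alpha\re(z\bar w)+\beta|w|^2\bigr)^2
\]
is $U$-invariant and restricts to $w^2\bigl(1-(\alpha\re z+\beta w)^2\bigr)$ on $S$.
Hence $\Phi$ vanishes on $UB$, so that $F$ divides $\Phi$.
The form $\Phi$ has no real linear factor, since every $U$-orbit meets every real linear
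hyperplane and $\Phi\neq0$. As $\deg F\geq3$, we may take $F=\Phi$.
Moreover, $\alpha\neq0$, for otherwise $|w|^2$ would divide $F$.
Lemma~\ref{lem:Y}(a) now gives (a) and $\deg Z=8$.

For $w\neq0$, we have $F=|w|^4f(z/w)$, where
\[
f(\zeta):=\xi^2+\eta^2+1-(\alpha\xi+\beta)^2.
\]
The $3\times3$ matrix of $f$ is indefinite with determinant $1-\alpha^2-\beta^2<0$, and the
quadratic part of $f$ is $(1-\alpha^2)\xi^2+\eta^2$.
So $\Gamma:=\{f=0\}$ is a smooth conic of the type stated in (b), and $Z$ is smooth
outside $U$. At a point $z_0\in U$, the lowest order term of $F$ is the non-zero quadratic form
$|w|^2-\alpha^2(\re(z_0\bar w))^2$. Thus $X$ has multiplicity two at $z_0$.
Stereographic projection is birational on $X$, so (c) follows from \eqref{eq:deg}.
\end{proof}

\begin{lemma}
\label{lem:circles}
In the coordinates of Lemma~\ref{lem:eq}, the great circles in $Z$ are the fibers of $h$ over
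$\Gamma\cup\{\infty\}$, and the small circles in $Z$ are the circles $uB$ with $u\in U$.
Each point of $Z\setminus U$ lies on exactly one circle of each kind.
\end{lemma}

\begin{proof}
A great circle that is not a fiber is spanned by a complex basis of $\CC^2$.
Its image under $h$ is therefore a M\"obius image of $\R\cup\{\infty\}$, that is, a circle or
a line. The set $\Gamma\cup\{\infty\}$ contains neither.

Let $B'\subset Z$ be a small circle. The circles $uB'$ lie in $Z$ and have distinct centers,
so $Z=U\star B'$. Lemma~\ref{lem:eq} applied to $B'$ shows that the great sphere through $B'$
contains $\Sing Z=U$. Hence this sphere is $uS$ for some $u\in U$.
Now $u^{-1}B'\subset Z\cap S$, and thus $B'=\pm uB$.

Finally, if $x\in Z\setminus U$, then $u^{-1}x\in S$ for exactly two opposite values of $u$.
By Lemma~\ref{lem:eq}(a), we have $u^{-1}x\in B$ for exactly one of them.
\end{proof}

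\begin{proof}[Proof of Theorem~\ref{thm:shape}]
If $\deg F\leq2$, then $\deg Z\in\{2,4\}$ by Lemma~\ref{lem:Y}(a).
If $\deg F\geq3$, then $Z$ is a product of a great and a small circle in some order by
Proposition~\ref{prp:star}, and $\deg Z=8$ by Lemma~\ref{lem:eq}.
This proves (a) and the second part of (c).
Assertion (b) follows from Propositions~\ref{prp:cyc} and~\ref{prp:ring}.

It remains to find the shape of the surface in Lemma~\ref{lem:eq}.
Conditions C1, C2 and C4 hold by Lemmas~\ref{lem:eq} and~\ref{lem:circles}.
Each small circle $uB$ meets $U$ in a translate of
\[
B\cap U=\{z\in U:\alpha\re z=1\},
\]
which has two, one or no points according as $\alpha>1$, $\alpha=1$ or $\alpha<1$.
Hence the small circles cover $Z$ if $\alpha\geq1$, and they cover $Z\setminus U$ if
$\alpha<1$. Together with the list below, this gives~C3.
The circle bundle $h$ is trivial over the complement of any point, so the preimage of a Jordan
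curve is a torus.
\begin{itemize}[topsep=2pt,itemsep=0pt]
\item If $\alpha>1$, then each branch of the hyperbola $\Gamma$ forms a Jordan curve together
with $\infty$. Thus $Z$ is the union of two tori that intersect in $U$, and each fiber lies in
one of them. This is Shape~I.
\item If $\alpha=1$, then $\Gamma\cup\{\infty\}$ is a Jordan curve, so $Z$ is a torus.
The circles $uB$ and $U$ lie on the sphere $uS$ and share exactly one point, so they are
tangent. This is Shape~II.
\item If $\alpha<1$, then $Z$ is the disjoint union of the torus $h^{-1}(\Gamma)$ and $U$.
This is Shape~III.\qedhere
\end{itemize}
\end{proof}

\begin{example}
The three surfaces in \cite[Conjecture~1]{L25} are of the form $U\star B$.
After multiplying $w$ by $-i$, their parameters $(\alpha,\beta)$ are
$(\frac43,\frac19)$, $(1,\frac12)$ and $(\frac23,\frac79)$.
The number $\alpha$ is the eccentricity of $\Gamma$. \END
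\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:diff}]
Both surfaces are isometric to surfaces of the form $h^{-1}(\Gamma\cup\{\infty\})$.
For $p,q\in\CC$ with $p\neq0$, the map $(z,w)\mapsto(pz+qw,w)$ followed by normalization is a
diffeomorphism of $S^3$ that covers $\zeta\mapsto p\zeta+q$.
So we may replace $\Gamma$ by a similar conic, which settles the case of parabolas.

In the other two cases, we may assume that $\Gamma\cup\{\infty\}$ is the zero set of
\[
\psi:=\frac{\xi^2+k\eta^2-1}{(1+|\zeta|^2)^2}
\]
for some $k$ in the half-line $I=\R_{<0}$ or $I=\R_{>0}$, depending on the shape.
The function $\psi$ is smooth on $(\CC\cup\{\infty\})\times I$.
Following Moser's path method, we seek a vector field $V=\partial_k+v$, with $v$ tangent to
the first factor, such that $V\psi$ is a smooth multiple of $\psi$.
By a partition of unity, it suffices to find $V$ locally.
At a finite point this is possible, since $\psi\neq0$ or $d_\zeta\psi\neq0$.
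Near $\infty$, in the coordinate $1/\zeta=x+iy$, the function $\psi$ is a unit times
$x^2+ky^2-(x^2+y^2)^2$, and the latter is annihilated by
\[
\partial_k-\frac{y}{2k-4(x^2+y^2)}\,\partial_y.
\]
The flow of $V$ preserves the zero set of $\psi$. We lift $V$ to $S^3\times I$, orthogonally
to the fibers of $h$. The flow of this lift provides the required diffeomorphism.
\end{proof}

\end{document}
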